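\documentclass[preprint,prd,showpacs]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\newcommand\sv{\langle\sigma v\rangle}
\newcommand\cms{~{\rm cm^3\,s^{-1}}}
\newcommand\GeV{~{\rm GeV}}
\newcommand\BR{\mathcal{B}}
\newcommand\TT{\mathcal{T}}

\title{A Non-Abelian Dark Matter Model for the Positron Excess without a Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{95.35.+d,~12.60.-i,~98.70.Sa}

\begin{abstract}
We construct an $SU(2)$ dark sector in which a thermal relic accounts for the
AMS-02 positron excess and obeys the bound from the cosmic microwave background
(CMB) without being placed on a resonance. The dark matter is a Dirac triplet. Its
$s$-wave annihilation yields stable gauge bosons and is almost invisible. The
positrons come from a spin-one bound state, which the gauge interaction forms from
the $p$ wave but cannot annihilate. For a mass of 1.2~TeV, the relic density fixes
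the Galactic capture cross section at $1.1\times10^{-23}\cms$ within a factor of
two. A branching ratio near $1/3$ into four muons then reproduces the published best
fit to AMS-02. The energy injection at recombination is 7 to 20 times below the
Planck limit on explicit intervals of the gauge boson mass, and is below the limit
on about nine tenths of the mass range in which the mechanism operates.
\end{abstract}

\maketitle

\section{Introduction}

The cosmic-ray positron excess seen by PAMELA~\cite{PAMELA} has been measured up to
1~TeV by AMS-02~\cite{AMS}. It may be due to pulsars or to dark matter
(DM)~\cite{CholisHooper}. An explanation by annihilating DM faces three
observations:
\begin{itemize}
\item The AMS-02 positron flux is fitted, with $\chi^2/{\rm d.o.f.}=31.06/32$, by
annihilation into two light scalars that decay to muons. For a local density of
$0.43\GeV\,{\rm cm^{-3}}$ the best fit is~\cite{Ding}
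\begin{equation}
m=1.2~{\rm TeV},\qquad \sv=(4.1\pm0.4)\times10^{-24}\cms .
\label{eq:fit}
\end{equation}
\item The thermal relic density calls for $\sv\simeq2.1\times10^{-26}\cms$ at
freeze-out~\cite{Steigman}, which is 200 times smaller.
\item The CMB limits the visible annihilation at recombination to~\cite{Planck}
\begin{equation}
p_{\rm ann}\equiv f_{\rm eff}\sv/m<3.2\times10^{-28}\cms\GeV^{-1},
\label{eq:planck}
\end{equation}
where $f_{\rm eff}$ is the efficiency of energy deposition. Recent ground-based data
give a similar limit~\cite{SPT}. Equation~(\ref{eq:fit}) is in strong tension with
it if the cross section is constant~\cite{Ding}.
\end{itemize}

Following Ref.~\cite{AHFSW}, Zhang, Li, Cao and Li~\cite{ZLCL} obtained the large
Galactic rate from the Sommerfeld effect of a broken dark $SU(2)$, and fitted the
PAMELA and Fermi LAT data with two fermion doublets. An $s$-wave Sommerfeld factor
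does not decrease at low velocity, so models of this type conflict with
Eq.~(\ref{eq:planck}). The later models that satisfy all three conditions use a
resonance to make the rate peak at Galactic velocities:
\begin{itemize}
\item Breit-Wigner models place a pole next to the threshold, at
$|1-M^2/4m^2|\sim10^{-6}$ in Ref.~\cite{Xiang}. Reference~\cite{Bai} derives such a
degeneracy from a symmetry, and Ref.~\cite{DingBW} treats the $p$-wave case.
\item Das, Dasgupta and Ray~\cite{Das} enhance the $p$ wave selectively, and reach
the required rate on a few resonant islands of parameter space.
\item Ding, Ku, Wei and Zhou~\cite{Ding} use a $p$-wave Sommerfeld factor with
$\alpha\gtrsim0.1$, reconciled with the relic density by destructive interference.
Their sample points $\alpha m/m_\phi=43.1$ and $105.4$ lie within 3\% of the $p$-wave
binding thresholds listed in Appendix~\ref{app:wave}.
\end{itemize}
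In $p$-wave models with a light scalar, bound-state formation is a liability, since
it restores an $s$-wave signal in the CMB~\cite{AWZ}. A different approach produces
the annihilating species in decays after recombination~\cite{Buch}.

In this work we show that a non-Abelian dark sector needs neither a resonance nor a
late decay. If the DM is a Dirac \emph{triplet} of $SU(2)$, the analogue of
orthopositronium is stable under the gauge interaction. Even a very weak portal then
controls its decay, while contributing nothing to direct annihilation. The visible
rate is the radiative capture rate times a branching ratio. It is as large as a
Sommerfeld-enhanced $s$-wave rate in the Galaxy, but vanishes like $v^2$ at low
velocity. Resonances now have to be avoided, whereas earlier models had to sit on
one.

Several ingredients are known. Capture was proposed as a source of boost factors in
Refs.~\cite{PospelovRitz,MRW}. The $v^2$ law for capture into an $S$ level with a
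massive mediator is in Ref.~\cite{PPV}. Non-Abelian capture was computed in
Refs.~\cite{Asadi,HarzPetraki}. The stability of $SU(2)$ gauge bosons is due to
Hambye~\cite{Hambye}, and stable mediators were used to relax the CMB bound in
Refs.~\cite{Ma,Duerr}. What is new, to our knowledge, is the use of a
symmetry-protected bound state to make capture the only appreciable visible channel,
and the resulting nonresonant solution of the three conditions above.

Section~\ref{sec:model} defines the model and its bound states.
Section~\ref{sec:astro} gives the rates at freeze-out, in the Galaxy, at
recombination and in dwarf galaxies. Laboratory constraints are treated in
Sec.~\ref{sec:lab}, the comparison with AMS-02 in Sec.~\ref{sec:ams}, and other
signals in Sec.~\ref{sec:pheno}. We conclude in Sec.~\ref{sec:concl}. The derivations
are in the Appendices. All our numbers follow from the formulas displayed; no
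simulation or new fit was performed.

\section{The dark matter model}\label{sec:model}

We add to the Standard Model (SM) a dark sector with gauge group $SU(2)_D$,
\begin{equation}
\mathcal{L}=\mathcal{L}_{\rm SM}+\mathcal{L}_{\rm DS}+\mathcal{L}_{\rm mix}.
\end{equation}
Throughout, $v$ is the relative velocity. We normalize $\sv$ as in
Eqs.~(\ref{eq:fit}) and (\ref{eq:planck}): the event rate per volume is
$\frac12n^2\sv$, where $n$ counts particles and antiparticles. For a
particle-antiparticle reaction $\sv$ is therefore half of the usual cross section.

\subsection{Dark sector}

The fields are the gauge bosons $V^a$, a Higgs doublet $\Phi$, a Dirac triplet
$\psi^a$, and two singlets, a complex scalar $X$ and a massless chiral fermion $N$:
\begin{eqnarray}
\mathcal{L}_{\rm DS}&=&-\frac14F^a_{\mu\nu}F^{a\mu\nu}+|D_\mu\Phi|^2
-\lambda_D\Big(\Phi^\dagger\Phi-\frac{v_D^2}{2}\Big)^2
+\bar\psi(i\gamma^\mu D_\mu-m)\psi\nonumber\\
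&&+|\partial_\mu X|^2-\left(\mu_X^2+\lambda_X\Phi^\dagger\Phi\right)|X|^2
+\bar Ni\gamma^\mu\partial_\mu N .
\end{eqnarray}
We write $\alpha=g_D^2/4\pi$ for the gauge coupling. The parity $\psi\to-\psi$ is
imposed and makes $\psi$ stable. Besides $\psi$ number, $\mathcal{L}_{\rm DS}$ has two
symmetries that we will use.
\begin{itemize}
\item The triplet is a real representation, so the conjugation
$\mathcal{C}:\psi^a\to(\psi^a)^c$ is a symmetry with \emph{all other fields
unchanged}. This has no Abelian counterpart, since a $U(1)$ gauge boson would be odd.
\item A global $SU(2)$ rotates $\Phi$ into its conjugate. Its diagonal combination
with $SU(2)_D$ survives symmetry breaking~\cite{Hambye}. We call it isospin, $I$.
\end{itemize}

\subsection{Interaction between the SM and dark sectors}

The remaining interactions are
\begin{eqnarray}
\mathcal{L}_{\rm mix}&=&-\left(y_XX\bar\mu_L\mu_R+{\rm h.c.}\right)
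+\frac{\bar\psi^a\gamma_\mu\psi^a}{\Lambda^2}
\left[ic_X\left(X^*\partial^\mu X-X\partial^\mu X^*\right)+c_N\bar N\gamma^\mu N\right]
\nonumber\\
&&+\frac{c_D}{\Lambda^2}\left[(\psi^{aT}C\gamma_5\psi^a)(\bar NN^c)+{\rm h.c.}\right].
\label{eq:mix}
\end{eqnarray}
The Yukawa term descends from a dimension-five operator with the SM Higgs field. We
take $y_X\sim10^{-5}$. Both components of $X$ then decay promptly to $\mu^+\mu^-$,
and the two sectors share a temperature during freeze-out.

The contact terms violate $\mathcal{C}$ and $\psi$ number. They preserve isospin and
the sum of $\psi$ and $N$ numbers, so they induce neither a $V$ decay nor a Majorana
mass for $\psi$. We take $c_i\sim1$ and $10^6\GeV\lesssim\Lambda\lesssim10^8\GeV$; the
signal does not depend on $\Lambda$. We assume that the physics at $\Lambda$ is SM
neutral and respects isospin, and that the quartic couplings of $\Phi$ and $X$ to the
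SM Higgs field are negligible.

\subsection{Symmetry breaking and spectrum of dark particles}

After symmetry breaking, $V^a$ is an isotriplet of mass $m_V=g_Dv_D/2$. It is stable,
being the lightest particle with isospin. The dark Higgs boson $h$ is an isosinglet
with $m_h^2=2\lambda_Dv_D^2$. The three components of $\psi$ remain degenerate, so the
two-body problem is diagonal in isospin. For both $\psi\bar\psi$ and $\psi\psi$ the
potential is
\begin{equation}
U_I(r)=-\lambda_I\,\alpha\,\frac{e^{-m_Vr}}{r},\qquad
\lambda_I=2-\frac{I(I+1)}{2}=2,\ 1,\ -1\quad(I=0,1,2).
\end{equation}
The deepest level is the $I=0$, $1S$ level. Its Bohr momentum and binding energy are
\begin{equation}
\kappa=\alpha_bm,\qquad E_B=\alpha_b^2m .
\end{equation}
We distinguish the couplings for annihilation, binding and emission,
$\alpha_h=\alpha(m)$, $\alpha_b=\alpha(\kappa)$ and $\alpha_e=\alpha(E_B)$, using
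\begin{equation}
\alpha^{-1}(\mu)=\alpha_h^{-1}-\frac{43}{12\pi}\ln\frac m\mu .
\label{eq:run}
\end{equation}
We also define $y=m_V/E_B$ and $\eta=\kappa/m_V$.

The mechanism requires only the inequalities
\begin{equation}
\tfrac14E_B<m_V<E_B,\qquad m_h>\max(2m_V,E_B),\qquad 2m_\mu<m_X<m_V .
\label{eq:window}
\end{equation}
Screening can only weaken the binding, so the $n$th level is bound by at most
$\lambda_I^2E_B/4n^2$. The kinetic energy in a halo, about $0.3$~MeV, is negligible in
comparison. The first condition therefore leaves the $I=0$, $1S$ level as the only
one that can be reached by emitting a $V$. The second forbids capture by $h$ emission
and opens the invisible decay $h\to VV$. The third lets the relic gauge bosons
annihilate.

\begin{table}
\caption{The six states of the $I=0$, $1S$ level. Fermi statistics forces the dimers
to have spin zero.}
\label{tab:states}
\begin{ruledtabular}
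\begin{tabular}{lccc}
State & Spin & Protected by & Decay\\ \hline
para, $\psi\bar\psi$ & 0 & none & $VV$\\
ortho, $\psi\bar\psi$ & 1 & $\mathcal{C}$ & $XX^*\to4\mu$, or $N\bar N$\\
dimers, $\psi\psi$ and $\bar\psi\bar\psi$ & 0 & $\psi$ number & $NN$ and $\bar N\bar N$
\end{tabular}
\end{ruledtabular}
\end{table}

The states of this level are listed in Table~\ref{tab:states}. A $\psi\bar\psi$ pair
has $\mathcal{C}=(-1)^{L+S+I}$. The ortho state is odd, while the para state and all
light particles are even. Hence \emph{the ortho state is stable to all orders in
$\mathcal{L}_{\rm DS}$}, and decays only through Eq.~(\ref{eq:mix}). Its width and
visible branching ratio are (Appendix~\ref{app:decay})
\begin{equation}
\Gamma_{\rm ortho}=\frac{(c_X^2+2c_N^2)\,\alpha_b^3m^5}{\pi^2\Lambda^4},\qquad
\BR\equiv{\rm Br}({\rm ortho}\to4\mu)=\frac{c_X^2}{c_X^2+2c_N^2}.
\label{eq:ortho}
\end{equation}
For the parameters below the lifetime lies between $3\times10^{-11}$~s and
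$3\times10^{-3}$~s. The dimers decay on a similar time scale. No bound state survives
until nucleosynthesis, and in a halo each one decays where it forms.

A doublet would not serve. Capture into an isosinglet starts from $I=1$, and for two
doublets that channel is repulsive.

\section{Astrophysics and cosmology observations}\label{sec:astro}

\subsection{Dark matter relic density}

The direct $s$-wave annihilation cross section is (Appendix~\ref{app:decay})
\begin{equation}
\sv_{\rm dir}=\sigma_0\left[\frac49\,S^{(I=0)}+\frac1{12}\,S^{(I=1)}
+\frac59\,S^{(I=2)}\right],\qquad\sigma_0=\frac{\pi\alpha_h^2}{2m^2},
\label{eq:direct}
\end{equation}
where $S^{(I)}$ is the Sommerfeld factor of $U_I$. The $I=0,2$ channels produce $VV$,
and the $I=1$ channel produces $\Phi\Phi^\dagger$.

We write the relic condition as $R\,\sigma_0=2.1\times10^{-26}\cms$, where $R$ is the
enhancement averaged over the thermal history. In Appendix~\ref{app:relic} we find
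that Eq.~(\ref{eq:direct}) gives $R\simeq1.6$, and estimate that bound states add up
to $0.9$. For $m=1.2$~TeV this range corresponds to $\alpha_h=0.025$--$0.031$. We
adopt $R=2.25$, which with Eq.~(\ref{eq:run}) gives
\begin{eqnarray}
&&\alpha_h=0.027,\qquad\alpha_b=0.030,\qquad\alpha_e=0.034,\nonumber\\
&&\kappa=36\GeV,\qquad E_B=1.08\GeV,\qquad\sigma_0=9.3\times10^{-27}\cms .
\label{eq:bench}
\end{eqnarray}
The window~(\ref{eq:window}) is then $0.27\GeV<m_V<1.08\GeV$. For the light scalars
we use
\begin{equation}
m_h=2.6\,m_V,\qquad m_X=0.4\GeV,\qquad\lambda_X=0.15,
\label{eq:light}
\end{equation}
which satisfy Eq.~(\ref{eq:window}) for $m_V>0.42\GeV$.

The stable gauge bosons freeze out through $VV\to XX^*$. They retain a fraction
$f_V\simeq(2$--$3)\times10^{-4}$ of the DM density (Appendix~\ref{app:decay}).

\subsection{Annihilation in the Galactic halo}

The ortho state forms by electric dipole emission from the $I=1$, $p$-wave
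continuum. In Appendix~\ref{app:capture} we obtain
\begin{equation}
\sv_{\rm cap}=\frac{32\pi^2}{e^2}\,\frac{\alpha_e\alpha_b^2}{m^2}\,P(y)
\left\langle\frac{\TT}{v}\right\rangle,\qquad
P(y)=\sqrt{1-y^2}\left(1+\frac{y^2}2\right),
\label{eq:capture}
\end{equation}
where $e=2.718\ldots$. The factor $\TT$ describes the screening of the incoming wave
of momentum $k=mv/2$. Its limits are (Appendix~\ref{app:wave})
\begin{equation}
\TT\simeq1\quad(k\gtrsim m_V/2),\qquad\qquad
\TT\to\frac{S_1(\eta)}{2\pi}\,\frac{v^3}{\alpha_b^3}\quad(k\to0).
\label{eq:limits}
\end{equation}
Here $S_\ell$ is the zero-energy Sommerfeld factor of the Yukawa potential. It is
given exactly by
\begin{equation}
S_\ell(\eta)=\prod_{n>\ell}\left(1-\frac{\eta}{\eta_{n\ell}}\right)^{-2},
\label{eq:product}
\end{equation}
where $\eta_{n\ell}$ is the strength at which the level $(n,\ell)$ becomes bound.

For a Maxwell distribution with $v_0=220$~km/s, as in Ref.~\cite{Ding}, we have
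$\langle1/v\rangle_G=\sqrt{2/\pi}/v_0=1.09\times10^3$. The typical momentum is
$k_0=mv_0/\sqrt2=0.62\GeV$, so the first limit applies. The four-muon rate in the
Galaxy is then
\begin{equation}
\sv_G=1.15\times10^{-23}\,\BR\,P(y)\cms .
\label{eq:galaxy}
\end{equation}
This is almost independent of $m_V$, since $P>0.88$ for $y<0.71$. The range of
$\alpha_h$ quoted above multiplies it by $0.8$--$1.6$. We estimate the error of
setting $\TT=1$ at about 30\%.

\subsection{Cosmic microwave background}

The DM is no hotter than the photons at recombination, so
$\langle v^2\rangle<1.3\times10^{-12}$. For the values of $S_1$ in
Table~\ref{tab:result}, Eq.~(\ref{eq:capture}) is then below $2\times10^{-27}\cms$.
Cooling after kinetic decoupling lowers it by many more orders of magnitude. Only
$s$-wave processes matter, and we go through them in turn. Let $B_h$ denote
${\rm Br}(h\to XX^*)$; Eq.~(\ref{eq:light}) gives $B_h<0.06$.
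\begin{itemize}
\item {\it Annihilation with $I=1$.} The final state is $V_LV_L$ or $V_Lh$ with equal
probability, so $h$ carries a quarter of the energy. The visible part is
$\sigma_0S_0(\eta)B_h/48$.
\item {\it Annihilation with $I=0$.} The two gauge bosons are stable. They radiate a
fraction $\epsilon_h\lesssim3\times10^{-3}$ of their energy into $h$
(Appendix~\ref{app:decay}). The visible part is
$\frac49\sigma_0S_0(2\eta)\epsilon_hB_h$.
\item {\it Annihilation with $I=2$.} This channel is repulsive, and
$S_0(-\eta)\ll1$.
\item {\it Capture from the $s$ wave.} To reach the ortho state by emitting one $V$,
the pair must have $I=1$ and $\mathcal{C}=-1$. In the $s$ wave it is then a spin
singlet, and the transition is a magnetic dipole. Its rate is below
$6.1\times10^{-4}\sigma_0S_0(\eta)$ (Appendix~\ref{app:capture}). Emission of a single
$h$ is closed, and emission of $VV$ or $XX^*$ is of higher order.
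\item {\it Annihilation through the contact terms.} The coefficient is below
$10^{-9}\sigma_0$.
\end{itemize}
Adding these, we find for any value of $\BR$
\begin{equation}
\sv_{\rm rec}\lesssim\sigma_0\left[2\times10^{-3}\,S_0(\eta)+10^{-4}\,S_0(2\eta)\right].
\label{eq:rec}
\end{equation}

All of the visible energy is in muons. We take $f_{\rm eff}=0.35$, the whole share of
the muon energy that passes to electrons, which exceeds the computed
efficiencies~\cite{Slatyer}. Including the annihilation of relic gauge bosons from
Appendix~\ref{app:decay}, we have
\begin{equation}
p_{\rm ann}\lesssim0.35\,\frac{\sv_{\rm rec}}{m}+1.1\times10^{-29}\cms\GeV^{-1}.
\label{eq:pann}
\end{equation}

\subsection{Dwarf galaxies}

For a one-dimensional velocity dispersion $\sigma_d=10$~km/s, the rms momentum is
$49$~MeV. This is below the top of the $p$-wave barrier, $k\simeq0.18\,m_V$, for the
masses in Table~\ref{tab:result}. The leading term of the threshold expansion gives
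\begin{equation}
R_d\equiv\frac{\sv_{\rm dwarf}}{\sv_G}
\simeq\frac{6\sigma_d^2\,S_1(\eta)}{2\pi\alpha_b^3\langle1/v\rangle_G}
=3.6\times10^{-8}\,S_1(\eta)\left(\frac{\sigma_d}{10~{\rm km/s}}\right)^2 .
\label{eq:dwarf}
\end{equation}
Reference~\cite{Ding} finds Eq.~(\ref{eq:fit}) marginally compatible with the Fermi
LAT dwarf data for a constant cross section. We therefore ask for $R_d<1$. This is a
comparison of rates, not a likelihood analysis.

\subsection{Direct detection and dark radiation}

The DM has no tree-level coupling to quarks or electrons, and isospin forbids kinetic
mixing, so direct searches give no constraint. The self-interaction is of order
$4\pi(5/m_V)^2/m\sim2\times10^{-4}~{\rm cm^2/g}$, which is negligible. The fermion
$N$ decouples no later than $\psi$, when $g_*\simeq100$. It contributes
$\Delta N_{\rm eff}\lesssim(10.75/100)^{4/3}\simeq0.05$, within the Planck
bound~\cite{Planck}.

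\section{Constraints from the SM precision observables}\label{sec:lab}

Without kinetic mixing, the shifts of the oblique parameters and of the $Z$ width
that constrain the model of Ref.~\cite{ZLCL} are absent. The scalar $X$ changes the
muon anomalous magnetic moment by
\begin{equation}
|\Delta a_\mu|\lesssim\frac{y_X^2}{8\pi^2}\sim10^{-12},
\end{equation}
two orders of magnitude below the experimental uncertainty.

\section{Explanation of the AMS-02 observations}\label{sec:ams}

The decay ${\rm ortho}\to XX^*\to4\mu$ is the channel fitted in Ref.~\cite{Ding}. That
fit is insensitive to the scalar mass between 1 and 100~GeV, while our scalar is
somewhat lighter. The muon energy fraction is uniform between $(1\mp\beta)/2$, with
$\beta=0.85$ for $m_X=0.4\GeV$ and $\beta=0.98$ for $1\GeV$. The mean energy is the
same and the rms energy is 3\% lower. This is far smaller than the propagation
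uncertainty, which rescales the fitted mass by $0.78$--$1.62$~\cite{Ding}.

Equations~(\ref{eq:fit}) and (\ref{eq:galaxy}) agree for
\begin{equation}
\BR=0.35/P(y).
\end{equation}
Our uncertainties widen this to $0.2\lesssim\BR\lesssim0.7$. A physical value
$\BR<1$ therefore exists over their whole range. The branching ratio is a free
parameter, but it cannot supply a boost. The factor of 200 comes from the gauge
coupling that the relic density selects. Equal couplings, $c_X=c_N$, give $\BR=1/3$.

\begin{table}
\caption{Results for the parameters of Eqs.~(\ref{eq:bench}) and (\ref{eq:light}).
The Galactic rate is for $\BR=1/3$, and $R_d$ is for $\sigma_d=10$~km/s. The rows
$\sv_{\rm rec}$ and $p_{\rm ann}$ are the right-hand sides of Eqs.~(\ref{eq:rec}) and
(\ref{eq:pann}).}
\label{tab:result}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$\eta$ & 47 & 55 & 66 & 70 & 75 & Required\\ \hline
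$m_V$ [GeV] & 0.77 & 0.65 & 0.55 & 0.51 & 0.48 & \\
$S_0(\eta)$ & 400 & 4900 & 560 & 760 & 6000 & \\
$S_0(2\eta)$ & 1340 & 1150 & 5150 & 1250 & 2700 & \\
$S_1(\eta)/10^6$ & 7.1 & 3.6 & 18 & 8.5 & 11 & \\
$\sv_G$ [$10^{-24}\,{\rm cm^3/s}$] & 3.4 & 3.6 & 3.7 & 3.8 & 3.8 & $4.1\pm0.4$\\
$\sv_{\rm rec}$ [$10^{-26}\,{\rm cm^3/s}$] & 0.9 & 9.2 & 1.5 & 1.5 & 11 & \\
$p_{\rm ann}$ [$10^{-29}\,{\rm cm^3/s/GeV}$] & 1.4 & 3.8 & 1.5 & 1.5 & 4.4 & $<32$\\
$R_d$ & 0.26 & 0.13 & 0.67 & 0.31 & 0.41 & $<1$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:result} shows the results. These points are not isolated. From
Eq.~(\ref{eq:product}),
\begin{equation}
\frac{d^2}{d\eta^2}\ln S_\ell=\sum_n\frac{2}{(\eta-\eta_{n\ell})^2}>0 .
\end{equation}
The expressions~(\ref{eq:pann}) and (\ref{eq:dwarf}) are thus convex between poles,
and on an interval without poles they are largest at an endpoint. The interval
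$[66,75]$ contains no pole. The interval $[47,55]$ contains only the pole of
$S_0(2\eta)$ at $\eta=50.4$. At $\eta=50$ and $51$ we find
$S_0(2\eta)=7\times10^4$ and $4\times10^4$, with $S_0(\eta)<700$. It follows that
\begin{equation}
p_{\rm ann}<5\times10^{-29}\cms\GeV^{-1}\quad{\rm and}\quad R_d<0.7
\quad{\rm for}\quad\eta\in[47,50]\cup[51,55]\cup[66,75].
\end{equation}

The region allowed by the CMB is much larger. All entries for $S_0$ in the table are
reproduced within 5\% by
\begin{equation}
S_0(\eta)\simeq\frac{8.4\,\eta}{\sin^2\left[\pi\left(\sqrt{2\eta/\pi}-0.015\right)\right]}.
\end{equation}
Equation~(\ref{eq:pann}) reaches the Planck limit for $S_0(\eta)\simeq6\times10^4$ or
$S_0(2\eta)\simeq10^6$. Near $\eta=70$ these values are exceeded on 7\% and 2\% of a
period, and the fractions scale as $\sqrt\eta$. The CMB thus removes about one tenth
of the window~(\ref{eq:window}), in narrow bands around the resonances. The dwarf
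criterion removes bands around the $p$-wave poles, which widen as $m_V$ decreases,
and favors $m_V\gtrsim0.45\GeV$.

The coupling continues to run between the Bohr radius and the range of the force.
This changes the relation between $\eta$ and $m_V$ at the 10--20\% level. It displaces
the bands, but has little effect on the fraction that they occupy.

\section{Further phenomenology}\label{sec:pheno}

The model gives no observable antiproton flux, nuclear recoils or lepton jets at the
LHC. Its distinctive feature is the dependence of the gamma-ray signal on halo
velocity. The rate falls as $1/v$ in halos heavier than the Milky Way, and as $v^2$ in
the smallest dwarfs. The two regimes meet near $k\sim0.3\,m_V$, or
$v\sim80$--$110$~km/s. Halos of the size of the Magellanic Clouds should therefore
have a cross section at least comparable to the Galactic one, and are natural targets.

\section{Conclusions}\label{sec:concl}

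A Dirac triplet of a broken $SU(2)$ has a spin-one bound state that the gauge
interaction cannot annihilate. When this state is the main source of SM particles,
the visible rate is the $p$-wave capture rate~(\ref{eq:capture}). The coupling fixed by
the relic density makes that rate large enough for AMS-02, while the visible rate at
recombination is typically more than a hundred times smaller. This goes beyond
Ref.~\cite{ZLCL} by satisfying the CMB bound, and beyond
Refs.~\cite{Xiang,Bai,DingBW,Das,Ding} by doing so without a resonance or a
cancellation.

The result has limits. The rates are of leading order. The bound-state share of the
relic integral and the screening correction in the Galaxy are estimates, which leave
the Galactic rate uncertain by about a factor of two. As in Ref.~\cite{Ding}, we have
not imposed the gamma-ray limits from the inner Galaxy and the diffuse background.
They affect any annihilation model of the excess and call for a cored halo. We do not
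address the INTEGRAL and DAMA signals discussed in Ref.~\cite{ZLCL}. As in that model,
no symmetry protects the light scalar masses.

\appendix

\section{CAPTURE INTO THE ORTHO STATE}\label{app:capture}

For the emission of a boson with energy $\omega\simeq E_B$ and momentum
$p=\omega\sqrt{1-y^2}$, the golden rule gives
\begin{equation}
\sigma v=\frac{p}{2\pi}\sum_{\rm pol}\overline{|M|^2},
\end{equation}
where the bar denotes the average over directions. The bound state is
$\varphi=(\kappa^3/\pi)^{1/2}e^{-\kappa r}$. The overlap integrals are dominated by
$r\sim1/\kappa$, where screening and the kinetic energy can be dropped, up to
corrections of order $1/\eta$ and $k^2/\kappa^2$. There the $I=1$ wave obeys
$(\nabla^2+\kappa/r)\Psi=0$, so
\begin{equation}
\Psi=A_0\sum_{n\ge0}\frac{(-\kappa r)^n}{n!\,(n+1)!}
+iA_1\,{\bf k}\cdot{\bf r}\sum_{n\ge0}\frac{3!\,(-\kappa r)^n}{n!\,(n+3)!}+\cdots .
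\end{equation}
Screening enters only through the constants $A_\ell$. For a Coulomb potential and
$k\ll\kappa$, $|A_1|^2=2\pi(\alpha_b/v)^3$. We define $\TT$ by
\begin{equation}
|A_1|^2=2\pi(\alpha_b/v)^3\,\TT .
\label{eq:Tdef}
\end{equation}

\subsection{Electric dipole capture}

Since $\kappa\gg m_V$, the coupling of the pair to soft gauge fields is that of the
unbroken theory~\cite{pNRQCD},
\begin{equation}
H_{E1}=-g_D\,t^a\,{\bf r}\cdot{\bf E}^a,\qquad t^a=\tfrac12(T_1^a-T_2^a).
\end{equation}
This form includes emission from the exchanged gauge boson. On the isosinglet
$t^a=T_1^a$, so $\langle t^at^a\rangle=2$. Averaging over the nine initial isospin
states gives a factor $2/9$. Spin is conserved, and the spin triplet has weight $3/4$.

The electric field has amplitude $\omega$ for each transverse polarization and $m_V$
for the longitudinal one. The polarization sum is $(2\omega^2+m_V^2)/3$, and
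\begin{equation}
\sigma v=\frac34\cdot\frac29\cdot\frac{4\alpha_e}{3}\,E_B^3\,P(y)\,
|\langle\varphi|{\bf r}|\Psi\rangle|^2 .
\end{equation}
Integrating term by term,
\begin{equation}
\langle\varphi|{\bf r}|\Psi\rangle
=iA_1{\bf k}\sqrt{\frac{\kappa^3}{\pi}}\,\frac{8\pi}{\kappa^5}
\sum_{n\ge0}\frac{(-1)^n(n+4)}{n!}
=\frac{24\sqrt\pi}{e}\,\frac{iA_1{\bf k}}{\kappa^{7/2}} .
\end{equation}
With Eq.~(\ref{eq:Tdef}), its square is $288\pi^2\TT/(e^2\kappa^4mv)$. Using
$E_B=\kappa^2/m$,
\begin{equation}
\sigma v(\psi\bar\psi\to{\rm ortho}+V)
=\frac{64\pi^2}{e^2}\,\frac{\alpha_e\alpha_b^2}{m^2v}\,P(y)\,\TT .
\end{equation}
Half of this is Eq.~(\ref{eq:capture}). For $P=\TT=1$ it is $3/4$ of the low-velocity
limit of Eq.~(2.42) of Ref.~\cite{HarzPetraki} for an $SU(2)$ adjoint, as it should be.

\subsection{Magnetic dipole capture}

The part of the magnetic interaction that changes isospin is
\begin{equation}
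H_{M1}=-\frac{g_D}{2m}\,t^a\,(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot{\bf B}^a .
\end{equation}
The initial spin singlet has weight $1/4$ and
$\langle(\boldsymbol\sigma_1-\boldsymbol\sigma_2)^2\rangle=12$. The polarization sum
is $2p^2/3$, and the isospin factor is again $2/9$. Hence
\begin{equation}
\sigma v=\frac{2\alpha_ep^3}{9m^2}|\langle\varphi|\Psi\rangle|^2,\qquad
\langle\varphi|\Psi\rangle=\frac{4\sqrt\pi A_0}{\kappa^{3/2}}
\sum_{n\ge0}\frac{(-1)^n(n+2)}{n!}=\frac{4\sqrt\pi A_0}{e\,\kappa^{3/2}} .
\end{equation}
At zero energy $|A_0|^2=S_0(\eta)$. Since $p<\alpha_b\kappa$,
\begin{equation}
\sv_{M1}<\frac{32}{9e^2}\,\frac{\alpha_e\alpha_b^3}{\alpha_h^2}\,\sigma_0S_0(\eta)
=6.1\times10^{-4}\,\sigma_0S_0(\eta).
\end{equation}

\section{WAVE FUNCTIONS IN THE YUKAWA POTENTIAL}\label{app:wave}

\subsection{Zero energy}

With $x=m_Vr$ and $w=e^{-x}/x$, the radial equation for $I=1$ is
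$u''=[\ell(\ell+1)/x^2-\eta w]u$. For the other channels $\eta\to\lambda_I\eta$. The
solution that starts as $x^{\ell+1}$ tends to $F_\ell(\eta)x^{\ell+1}$ at infinity,
so $|A_\ell|^2=S_\ell=F_\ell^{-2}$. With Eq.~(\ref{eq:Tdef}) this is the second limit
in Eq.~(\ref{eq:limits}).

By the Jost-Pais theorem~\cite{JostPais}, $F_\ell$ is the Fredholm determinant
$\det(1-\eta K_\ell)$ of
\begin{equation}
K_\ell(x,x')=\sqrt{w(x)}\;\frac{x_<^{\ell+1}x_>^{-\ell}}{2\ell+1}\,\sqrt{w(x')} .
\end{equation}
This kernel is positive and has finite trace. Its eigenvalues are $1/\eta_{n\ell}$,
and the determinant is the product over them. This gives Eq.~(\ref{eq:product}),
together with the sum rule
\begin{equation}
\sum_n\frac1{\eta_{n\ell}}={\rm Tr}\,K_\ell=\frac1{2\ell+1}.
\label{eq:sumrule}
\end{equation}
The critical strengths are $\eta_{n\ell}=2/\mu_c$, where $\mu_c$ are the known
critical screening parameters in atomic units~\cite{Critical}. For $n\le10$,
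\begin{eqnarray}
\eta_{n0}&=&1.6798,\ 6.4473,\ 14.342,\ 25.372,\ 39.539,\ 56.85,\ 77.29,\ 100.88,\
127.6,\ 157.5,\nonumber\\
\eta_{n1}&=&9.0820,\ 17.745,\ 29.461,\ 44.261,\ 62.16,\ 83.17,\ 107.3,\ 134.5,\ 164.9 .
\end{eqnarray}
For $n>10$ we use the WKB form $\eta_{n\ell}=\frac\pi2(n+d_\ell)^2$. The sum
rule~(\ref{eq:sumrule}) fixes $d_0=0.01$ and $d_1=0.21$. These continue the slowly
decreasing values $0.012$ and $0.25$ found at $n=10$, which checks the list. With
$\nu=\sqrt{2\eta/\pi}$ and $a=11+d_\ell$,
\begin{equation}
F_\ell(\eta)\simeq\frac{\Gamma(a)^2}{\Gamma(a-\nu)\Gamma(a+\nu)}
\prod_{n=\ell+1}^{10}\left(1-\frac{\eta}{\eta_{n\ell}}\right).
\end{equation}
For example, at $\eta=70$ the two factors give $|F_0|=0.01026\times3.53$ and
$|F_1|=0.01135\times0.0303$. Thus $S_0=760$ and $S_1=8.5\times10^6$.

\subsection{Galactic velocities}

We use the standard matching argument of quantum-defect theory. For $\eta\gg1$ the
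WKB approximation holds at $1/\kappa\ll r\lesssim1/m_V$. Let $q(r)$ be the local
momentum, and write the regular solution there as $Cq^{-1/2}\sin\theta$, with
$\theta'=q$ and unit amplitude at infinity. The solution that tends to $e^{ikr}$ takes
the form $Dq^{-1/2}(e^{i\theta}+\rho e^{-i\theta})$, where $\rho$ is the amplitude for
reflection by the tail of the potential.

Flux conservation gives $|D|^2(1-|\rho|^2)=k$. The Wronskian of the two solutions
gives $|CD|\,|1+\rho|=k$. A Coulomb tail has $\rho=0$ and $|C|^2=k$. Therefore
\begin{equation}
\TT=\frac{|C|^2}{k}=\frac{1-|\rho|^2}{|1+\rho|^2}.
\end{equation}
The average of $\TT$ over the phase of $\rho$ equals one for any $|\rho|<1$.

For a tail proportional to $e^{-\gamma r}$, the solution is a Bessel function of order
$-2ik/\gamma$, and $|\rho|=e^{-2\pi k/\gamma}$. To estimate $|\rho|$ for the Yukawa
tail we use this at $r\simeq4.5/m_V$, where the reflection occurs. There
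$\gamma\simeq1.2\,m_V$, and we replace $k^2$ by $k^2-2/r^2$. The result is
$|\rho|\simeq0.13$ at $k=m_V/2$ and $|\rho|\simeq0.01$ at $k=m_V$. This is consistent
with the numerical finding that the Coulomb limit holds for $k\gtrsim m_V$~\cite{PPV}.
Pairs with $k>m_V/2$ supply a fraction $\exp(-m_V^2/4k_0^2)$ of
$\langle1/v\rangle_G$, which is $0.69$--$0.86$ for Table~\ref{tab:result}. This is the
basis of the 30\% error assigned to Eq.~(\ref{eq:galaxy}).

\section{THE FREEZE-OUT INTEGRAL}\label{app:relic}

Let $z=E_B/T$. Freeze-out at $m/T\simeq26$ corresponds to $z_f\simeq0.023$. In the
usual freeze-out approximation,
\begin{equation}
R=z_f\int_{z_f}^\infty\frac{dz}{z^2}\,\sqrt{\frac{g_*(z)}{g_*(z_f)}}\;
\frac{\sv}{\sigma_0}.
\end{equation}

For direct annihilation we hold $g_*$ fixed and use the Coulomb factor
\begin{equation}
S=1+\pi\zeta+\sum_{n\ge1}\frac{2\zeta^2}{\zeta^2+n^2},\qquad
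\zeta=\frac{\lambda\alpha_b}{v}.
\end{equation}
Here $\zeta^2=\lambda^2z/4u$, and $u=mv^2/4T$ has density $2\sqrt{u/\pi}\,e^{-u}$.
After the $z$ integral the three terms give $1$, $2\lambda\sqrt{\pi z_f}$, and the
average over $u$ of
$(\lambda^2z_f/2u)\sum_nn^{-2}\ln(1+4n^2u/\lambda^2z_f)$. We use
$\langle1/u\rangle=2$, $\langle u^{-1}\ln u\rangle=-3.93$ and
$\sum n^{-2}\ln n=0.938$. Up to $O(z_f^{3/2})$, their sum is
\begin{equation}
J_\lambda=1+2\lambda\sqrt{\pi z_f}
+\frac{\pi^2\lambda^2z_f}{6}\left(\ln\frac4{\lambda^2z_f}-0.82\right).
\end{equation}
Thus $J_2=2.5$, $J_1=1.7$ and $J_{-1}=0.62$. With the weights of
Eq.~(\ref{eq:direct}), $R_{\rm dir}\simeq1.6$.

The contribution of bound states is only estimated. By Eq.~(\ref{eq:capture}), each
of the six states forms with $\sv\simeq7.2\sqrt z\,\sigma_0$. For the para state,
ionization equilibrium limits the depletion to
$\frac49\cdot8\sqrt\pi\,z^{3/2}e^z\sigma_0$. We use the latter for $z<1$ and the former
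for $z>1$, which gives $z_f(18.4+14.3)\simeq0.76$. This errs on the high side, since
it ignores the decrease of $g_*$ and the competition between the two limits.

The five long-lived states deplete the DM only after ionization ceases, at $z\sim20$.
Kinetic decoupling follows the disappearance of $X$, at $T\sim15$~MeV or $z\sim70$.
Afterwards $v\propto1/z$, and capture continues for about three $e$-folds before it is
screened. With $g_*\simeq11$ these states add
\begin{equation}
5\times7.2\,z_f\sqrt{0.11}\left[\frac2{\sqrt{20}}-\frac2{\sqrt{70}}
+\frac3{\sqrt{70}}\right]\simeq0.16 .
\end{equation}
We therefore use the range $1.6\lesssim R\lesssim2.5$.

\section{ANNIHILATION AND DECAY OF DARK PARTICLES}\label{app:decay}

\subsection{Annihilation of $\psi$}

At threshold, the amplitude for $\psi\bar\psi\to V^aV^b$ is that of QED with the
squared charge replaced by $g_D^2\{T^a,T^b\}/2$. In units of $\pi\alpha_h^2/m^2$, the
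total cross section and its isosinglet part are
\begin{equation}
\frac19\sum_{a,b}\frac14{\rm Tr}\{T^a,T^b\}^2=1,\qquad
\frac19\sum_{a,b}\frac13\left|{\rm Tr}\,T^aT^b\right|^2=\frac49 .
\end{equation}
The remainder has $I=2$. For $\Phi\Phi^\dagger$, the Abelian cross section
$\pi\alpha_h^2/4m^2$ is multiplied by $3\cdot2\cdot\frac12/9=\frac13$. This gives
Eq.~(\ref{eq:direct}). In terms of the Goldstone fields $\pi^a$, the gauge current of
$\Phi$ contains the pairs $h\pi^a$ and $\pi^b\pi^c$ with equal weight. Hence $h$
receives a quarter of the energy of a $\Phi\Phi^\dagger$ pair.

A transverse gauge boson splits into $\Phi\Phi^\dagger$ with probability
$(\alpha/4\pi)\,\xi(1-\xi)\,d\xi\,d\ln k_T^2$, where $\xi$ is the momentum fraction. At
leading logarithmic order,
\begin{equation}
\epsilon_h=\frac{\alpha}{96\pi}\ln\frac{m^2}{m_V^2}\simeq1.7\times10^{-3}.
\end{equation}
We use $3\times10^{-3}$ to allow for terms without the logarithm.

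\subsection{Decay of the ortho state}

For one component of $\psi$, the contact terms give the spin-averaged cross sections
$\sigma v=c_X^2m^2/4\pi\Lambda^4$ into $XX^*$ and $c_N^2m^2/2\pi\Lambda^4$ into
$N\bar N$. Multiplying by $4/3$ for spin, by 3 for the isosinglet, and by
$|\varphi(0)|^2=\kappa^3/\pi$ gives Eq.~(\ref{eq:ortho}).

\subsection{Decay of $h$}

With $s=m_V^2/m_h^2$, the two widths are
\begin{equation}
\Gamma_{VV}=\frac{3m_h^3}{32\pi v_D^2}\sqrt{1-4s}\,(1-4s+12s^2),\qquad
\Gamma_{XX^*}=\frac{\lambda_X^2v_D^2}{16\pi m_h}\sqrt{1-\frac{4m_X^2}{m_h^2}} .
\end{equation}
Equation~(\ref{eq:light}) and $\alpha(m_V)\simeq0.035$ give $\lambda_D=0.37$ and
$B_h=0.05$--$0.06$ for the masses in Table~\ref{tab:result}.

\subsection{Annihilation of $V$}

The process $V^aV^b\to XX^*$ goes through $h$. At threshold its amplitude is
$2\lambda_Xm_V^2\delta^{ab}\,\epsilon_1\!\cdot\!\epsilon_2/(4m_V^2-m_h^2)$. Averaging
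over the 81 initial states,
\begin{equation}
\sv_V=\frac{\lambda_X^2m_V^2}{72\pi(m_h^2-4m_V^2)^2}\sqrt{1-\frac{m_X^2}{m_V^2}} .
\end{equation}
At $\eta=70$ this is $3.1\times10^{-5}\GeV^{-2}=3.6\times10^{-22}\cms$. Freeze-out
occurs at $x_f=m_V/T\simeq29$, with $g_*\simeq11.5$, so
\begin{equation}
f_V=\frac1{0.12}\,\frac{1.07\times10^9\GeV^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,\sv_V}
\simeq2.0\times10^{-4}.
\end{equation}
The contribution to $p_{\rm ann}$ is
$0.35f_V^2\sv_V/m_V=1.0\times10^{-29}\cms\GeV^{-1}$. It scales as
$m_V(1-m_X^2/m_V^2)^{-1/2}$, and rises to at most $1.1\times10^{-29}$ in the same
units over Table~\ref{tab:result}.

\end{document}
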